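# The Grothendieck constant of graphs with an excluded minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent and Varvitsiotis proved that a $K_5$-minor-free graph of girth $g$ has Grothendieck constant $\frac{g}{g-2}\cos\frac\pi g\le\frac32$. We extend this to every excluded minor. The supremum of the constant over $K_h$-minor-free graphs of girth at least $g$ is
$$\frac{g}{g-2}\cos\frac\pi g+\Theta\Big(\frac{\ln(h-4)}g\Big),$$
uniformly in $h\ge5$ and $g\ge3$. Without a girth condition it is $(2+o(1))\ln h$. We also prove the exact formula for a class of graphs with arbitrarily large clique minors, and we determine the integrality gap of every pure clique-web inequality.

## 1. Introduction

For a finite simple graph $G=(V,E)$ and $w\in\mathbb R^E$, let
$$\mathrm{ip}(w)=\max_{X\in\{\pm1\}^V}\sum_{ij\in E}w_{ij}X_iX_j,\qquad \mathrm{sdp}(w)=\max_{\|v_i\|=1}\sum_{ij\in E}w_{ij}\langle v_i,v_j\rangle .$$
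The *Grothendieck constant* of $G$ is $\kappa(G)=\max_{w\ne0}\mathrm{sdp}(w)/\mathrm{ip}(w)$. Put
$$F(t)=\frac t{t-2}\cos\frac\pi t,\qquad K(h,g)=\sup\{\kappa(G): G\text{ has no }K_h\text{ minor and has girth}\ge g\}.$$
The letters $c,C$ denote positive absolute constants, which may change from line to line.

### Known results

Laurent and Varvitsiotis [LV] proved that $\kappa(G)=F(g)$ for every $K_5$-minor-free graph of finite girth $g$. Thus $K(5,g)=F(g)\le 3/2$.

Alon, Makarychev, Makarychev and Naor [AMMN] proved $c\ln\omega(G)\le\kappa(G)\le C\ln\vartheta(\bar G)$. Explicit bounds for small $\vartheta$ are in [BOV], and random graphs are treated in [AB]. Upper bounds in terms of $\vartheta$ or $\chi$ alone cannot go below the classical Grothendieck constant, which exceeds $1.67$. So they cannot detect that $\kappa$ is close to $1$.

Recently Wu and Yang [WY1] proved that $\kappa(K_n)\sim\ln n$. They also showed, using complete multipartite graphs with large parts, that $2\ln t$ is the sharp leading term under the condition $\vartheta(\bar G)\le t$. With the Kostochka–Thomason bound on the chromatic number, this gives
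$$(1-o(1))\ln h\le K(h,3)\le(2+o(1))\ln h .$$
Section 6 of [WY1], which I know only from the summary in its introduction, gives further general estimates, a sharp bound for uniform subdivisions, and the constant of subdivisions of $K_5$. In [WY2] they show that $\kappa$ can stay bounded while $\vartheta\to\infty$.

### New results

**Theorem 1.**

(a) For all $h\ge5$ and $g\ge3$,
$$F(g)+c\,\frac{\ln(h-4)}g\ \le\ K(h,g)\ \le\ F(g)+C\,\frac{\ln(h-4)}g .$$

(b) For all large $h$,
$$2\ln h-16\ln\ln h-16\ \le\ K(h,3)\ \le\ 2\ln h+\ln\ln h+C .$$
The lower bound holds already for graphs of treewidth at most $h-2$.

The case $h=5$ of (a) is the theorem of [LV], which we use in the proof. In (b), the new part is the lower bound. It closes the factor-two gap above, and shows that clique sums of complete graphs can have asymptotically twice the constant of their summands.

The upper bound in (a) comes from a local form of the theorem of [LV].

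**Theorem 2.** Let $g\ge3$, $h\ge5$ and $r\ge0$ be integers.

(a) Suppose $G$ has girth at least $g$, has no $K_h$ minor, and every ball of radius $r$ induces a $K_5$-minor-free graph. Then
$$\kappa(G)\le F(g)+C\,\frac{\ln h}{r+1}.$$

(b) For $h\ge 6$ the error term cannot be omitted. There is a graph of girth $g$ with $\kappa>F(g)$ that has planar balls of radius $r$ and becomes planar when one edge is deleted.

The formula nevertheless extends beyond $K_5$-minor-free graphs once the girth is replaced by another parameter. An assignment $X\in\{\pm1\}^V$ *violates* the edge $ij$ if $w_{ij}X_iX_j<0$. Let $\tau(w)$ be the minimum, over $X$, of $\sum|w_e|$ over the violated edges. Then
$$\mathrm{ip}(w)=\|w\|_1-2\tau(w).$$
If $G$ has a cycle, its *frustration girth* $\gamma(G)$ is the largest real $\gamma$ such that $\tau(w)\le\|w\|_1/\gamma$ for all $w$. It is at most the girth: put weights $\pm1$ with product $-1$ on a shortest cycle. It equals the girth for $K_5$-minor-free graphs, by (R1) below.

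**Theorem 3.** Let $G$ be any graph with a cycle, and let $\gamma=\gamma(G)$.

(a) If $\gamma\ge4$, then $\kappa(G)\le\frac\gamma{\gamma-2}\cos\frac\pi\gamma$.

(b) If $\gamma\ge17$, then $\kappa(G)\ge\frac\gamma{\gamma-2}\cos\frac{17\pi}\gamma$.

In particular, $\kappa(G)=F(\gamma)-O(\gamma^{-2})$ whenever $\gamma\ge 4$.

**Corollary 4.** Let $G$ have girth $g\ge4$ and a spanning $K_5$-minor-free subgraph $G_0$. Suppose that, for every $k$, adding any $k$ further edges of $G$ to $G_0$ raises the dimension of the cycle space by at most $k/g$. Then $\kappa(G)=F(g)$. For $g=3$ the same holds with $k/6$ in place of $k/g$.

For example, when $g\ge4$ one may start from a $K_5$-minor-free graph of girth $g$ and repeatedly join any two vertices by a new path of length at least $g$. Every graph is a minor of a graph obtained in this way. The length $g$ is best possible: the graph built in Section 4 is a planar graph plus one path of length $g-1$.

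Finally, Section 8 replaces the bound $3$ of [LV] for clique-web inequalities by the optimal constant, about $1.569$.

## 2. Preliminaries

Let $\mathrm{CUT}(G)$ be the convex hull of the vectors $(X_iX_j)_{ij\in E}$. Let $\mathcal E(G)$ be the set of vectors $(\langle v_i,v_j\rangle)_{ij\in E}$ with all $v_i$ unit vectors. Then $\kappa(G)$ is the least $K$ with $\mathcal E(G)\subseteq K\cdot\mathrm{CUT}(G)$. It is monotone under taking subgraphs and equals $1$ for forests.

If $Y_i$ are random variables in $[-1,1]$, independent rounding shows that $(\mathbb E\,Y_iY_j)_{ij\in E}\in\mathrm{CUT}(G)$.

With $u=1-2/t$ we have $F(t)=\sin(\pi u/2)/u$, so $F$ is strictly decreasing. For $t\ge3$,
$$F(t)\le1+6/t,\qquad F(t)=1+2/t+O(t^{-2}).\tag{1}$$

Besides the theorem of [LV], we use the following results.

* **(R1)** If $G$ has no $K_5$ minor, then $|E|\le3|V|$ [W]. Moreover, $\mathrm{CUT}(G)$ is defined by $|x_e|\le1$ and the inequalities $x(Z\setminus A)-x(A)\le|Z|-2$, for cycles $Z$ and odd subsets $A\subseteq Z$ [BM]. Hence $\mathrm{CUT}(G)\supseteq(1-2/g)[-1,1]^E$ if the girth is at least $g$.
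* **(R2)** A $K_h$-minor-free graph has $\chi\le Ch\sqrt{\ln h}$ [K, T].
* **(R3)** There are absolute constants $B,r_0\ge 1$ with the following property. For every $K_h$-minor-free graph $G$ and every $r\ge r_0$, there is a random partition of $V$ into parts of diameter at most $r$, measured in $G$, such that each edge lies inside a part with probability at least $h^{-B/r}$. This is the padded decomposition theorem of Conroy and Filtser [CF, Theorem 1], applied to balls of radius $1$.
* **(R4)** $\kappa(K_k)\ge c\ln k$ [AMMN].
* **(R5)** For $g\ge3$ there is a cubic graph of girth at least $g$ with fewer than $2^{g+1}$ vertices [ES].

Given edge signs $\sigma_{ij}=\pm1$ and unit vectors $v_i$, the *deviation* of the edge $ij$ is the angle between $v_i$ and $\sigma_{ij}v_j$. The sign of a path is the product of its edge signs.

**Lemma 5.** Consider a path of length $\ell$ and sign $\sigma$ whose ends, possibly equal, carry unit vectors $u,v\in\mathbb R^d$, $d\ge2$. Let $\theta$ be the angle between $u$ and $\sigma v$. The inner vertices can be given unit vectors so that every edge has deviation $\theta/\ell\le\pi/\ell$.

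*Proof.* Let $z_0,\dots,z_\ell$ be equally spaced on a shortest arc from $u$ to $\sigma v$. Give the $j$-th vertex the vector $\sigma_1\cdots\sigma_jz_j$, where $\sigma_1,\dots,\sigma_\ell$ are the edge signs. ∎

**Lemma 6.** Let $H$ be a subdivision of a multigraph with $m$ edges and minimum degree at least $3$ (loops allowed). Then $H$ has weights $w_e=\pm1$ with $\tau(w)>m/17$.

*Proof.* This is the sphere-covering bound. The multigraph has at most $2m/3$ vertices, and the binary entropy of $1/17$ is less than $0.323$. So the number of signings for which some assignment violates at most $m/17$ edges is at most
$$2^{2m/3}\sum_{i\le m/17}\binom mi\le 2^{2m/3+0.323m}<2^m .$$
Choose a signing that is not of this kind, and give each subdividing path the sign of its edge. Whenever that edge is violated, so is some edge of the path. ∎

## 3. Upper bounds

The next lemma is the truncation argument of [AMMN] with the constants tracked. Its leading term also appears in [WY1].

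**Lemma 7.** $\kappa(G)\le2\ln\chi(G)+C$.

*Proof.* Let $k=\max(\chi(G),10)$ and $M=\sqrt{2\ln k}$. Let $T$ be truncation to $[-M,M]$, and let $\xi$ be a standard Gaussian with density $\varphi$. Then
$$\alpha:=\mathbb E\,\xi T(\xi)=\Pr(|\xi|\le M)\ge1-1/k,$$
$$\rho:=\mathbb E(T(\xi)-\alpha\xi)^2\le\mathbb E(T(\xi)-\xi)^2\le2\varphi(M)\int_0^\infty s^2e^{-Ms}ds\le\frac2{kM^3}.$$

Given $x\in\mathcal E(G)$, take jointly Gaussian standard variables $\xi_i$ with $\mathbb E\,\xi_i\xi_j=x_{ij}$ on edges. Put $\eta_i=T(\xi_i)-\alpha\xi_i$. On an edge, $\mathbb E\,\eta_i\xi_j=x_{ij}\mathbb E\,\eta_i\xi_i=0$, so
$$\alpha^2x_{ij}=\mathbb E\,T(\xi_i)T(\xi_j)-\mathbb E\,\eta_i\eta_j .$$
The first terms form a point of $M^2\,\mathrm{CUT}(G)$.

A proper $k$-colouring and a regular simplex give unit vectors $s_i$ with $\langle s_i,s_j\rangle=-1/(k-1)$ on edges. The vectors $\eta_i\otimes s_i$ show that $(-\mathbb E\,\eta_i\eta_j)_{ij\in E}\in(k-1)\rho\,\mathcal E(G)$. Hence $\alpha^2\kappa\le M^2+2M^{-3}\kappa$, and
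$$\kappa\le\frac{M^2}{1-2/k-2M^{-3}}\le M^2+C.\qquad∎$$

With (R2), this proves the upper bound in Theorem 1(b).

**Proof of Theorem 2(a).** If $r<r_0$, use Lemma 7 and (R2). Otherwise take the partition from (R3), and let $H$ be the random spanning subgraph formed by the edges inside parts. Each part lies in a ball of radius $r$, so $H$ has no $K_5$ minor. Put
$$p_e=\Pr(e\in H)\ge p:=h^{-B/r}.$$

A point of $\mathrm{CUT}(H)$, extended by zeros, lies in $\mathrm{CUT}(G)$: multiply the signs in each part by an independent uniform sign. By [LV] and (R1),
$$\mathcal E(H)\subseteq F(g)\,\mathrm{CUT}(H),\qquad [-1,1]^{E(H)}\subseteq3\,\mathrm{CUT}(H).$$
Averaging over $H$ gives
$$(p_ex_e)_e\in F(g)\,\mathrm{CUT}(G)\ \text{ for }x\in\mathcal E(G),\qquad (p_ez_e)_e\in3\,\mathrm{CUT}(G)\ \text{ for }z\in[-1,1]^E .$$
The second inclusion implies $[-p,p]^E\subseteq3\,\mathrm{CUT}(G)$. Write $x_e=p_ex_e+(1-p_e)x_e$, and note that $|(1-p_e)x_e|\le1-p$. This yields
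$$\kappa(G)\le F(g)+3\,\frac{1-p}p=F(g)+3\big(h^{B/r}-1\big).$$
If $B\ln h\le r$, the right side is at most $F(g)+6B\ln h/r$.

Suppose instead that $B\ln h>r$. Every vertex set $S$ spans at most $3|S|$ edges of $H$. Taking expectations, it spans at most $3|S|/p$ edges of $G$. Thus $\chi(G)\le6/p+1$, and Lemma 7 gives $\kappa(G)\le C\ln h/r$. ∎

In a graph of girth at least $g$, balls of radius $r=\lfloor g/2\rfloor-1$ induce trees, and $r+1\ge g/3$. Also $\ln h\le3\ln(h-4)$ for $h\ge6$. This proves the upper bound in Theorem 1(a).

## 4. Proof of Theorem 2(b)

The construction is modelled on the bicycle odd wheel inequalities [BM, DL]. All weights are $\pm1$.

**The gadget.** Let $s=\lceil g/4\rceil$ and $t=g-2s$, so that $t\ge1$. Let $p\ge g$ be odd. Take two hubs $a,b$ and vertices $u_j$ for $j\in\mathbb Z_p$.

* Join each hub to each $u_j$ by a path of length $s$ and sign $+1$, called a spoke.
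* Join $u_j$ to $u_{j+1}$ by a path of length $t$ and sign $-1$. These paths form the rim.

The gadget is planar and has $pg$ edges. Its girth is $g$, because $2s+t=g$, $4s\ge g$ and $pt\ge g$.

Its $2p$ faces have sign $-1$, and each edge lies in two faces. So every assignment violates at least $p$ edges. If $X_a\ne X_b$, it violates at least $p+1$: one on each of the $p$ paths $a$–$u_j$–$b$, and one on the rim, whose sign is $(-1)^p=-1$.

Give both hubs the vector $(0,0,1)$. Give $u_j$ the vector
$$(\sin\alpha\cos j\psi,\ \sin\alpha\sin j\psi,\ \cos\alpha),\qquad\alpha=\frac{s\pi}g,\quad\psi=\pi-\frac\pi p .$$
This is well defined because $p\psi\in2\pi\mathbb Z$. The vectors of $u_j$ and $u_{j+1}$ have inner product
$$\cos^2\alpha-\sin^2\alpha\cos(\pi/p)=-\cos(t\pi/g)+O(p^{-2}).$$
As $0<t\pi/g<\pi$, Lemma 5 gives every edge deviation $\pi/g+O_g(p^{-2})$. The vector value of the gadget is therefore at least $pg\cos(\pi/g)-O_g(1/p)$.

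**The graph.** Let $k=2r+2$. Chain $k$ gadgets so that the $i$-th has hubs $a_{i-1},a_i$. The chain is planar. Join $a_0$ to $a_k$ by a new path $P$ of sign $-1$ and length $\ell$, where $\ell=1$ if $g=3$ and $\ell=g-1$ otherwise.

Cycles through $P$ have length at least $2sk\ge g$, so the girth is $g$. Deleting an edge of $P$ leaves a planar graph, so there is no $K_6$ minor. No ball of radius $r$ contains both $a_0$ and $a_{r+1}$, and deleting either vertex leaves a graph with planar blocks. So all balls of radius $r$ are planar.

Every assignment violates at least $kp+1$ edges. Indeed, either the hubs of some gadget disagree, or $X_{a_0}=X_{a_k}$ and an edge of $P$ is violated. Using also Lemma 5 on $P$, we get
$$\mathrm{ip}\le kp(g-2)+\ell-2,\qquad \mathrm{sdp}\ge kpg\cos\frac\pi g+\ell\cos\frac\pi\ell-O_g(k/p).$$
Hence
$$\mathrm{sdp}-F(g)\,\mathrm{ip}\ge\delta-O_g(k/p),\qquad\delta:=\ell\cos\frac\pi\ell-(\ell-2)F(g).$$
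For $g=3$ we have $\delta=1/2$. For $g\ge4$ we have $\delta=(g-3)\big(F(g-1)-F(g)\big)>0$. Taking $p$ large gives $\kappa>F(g)$. ∎

## 5. The lower bound in Theorem 1(a)

We transfer an instance to a random graph, as in [AB], and then remove short cycles by Erdős's deletion method.

**Lemma 8.** For $k\ge2$ and $g\ge3$, there is a graph of girth at least $g$, with fewer than $k^{15g}$ vertices, whose constant is at least $\kappa(K_k)/3$.

*Proof.* Let $w$ attain $\kappa(K_k)$, with $\|w\|_1=1$. Put
$$\varepsilon=\frac1{4k^2},\qquad D=256k^5,\qquad n=(kD)^g .$$
Satisfying a heaviest edge and choosing the other signs at random shows that $\mathrm{ip}(w)\ge\max|w_e|\ge4\varepsilon$.

The vertex set is $[k]\times[n]$, of size at most $k^{14g+1}$. For $i\ne j$, join $(i,a)$ to $(j,b)$ independently with probability $|w_{ij}|D/n$, and give this edge the weight $\operatorname{sgn}w_{ij}$. The expected number of edges is $Dn$.

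A fixed sign assignment, with averages $m_i\in[-1,1]$ on the $k$ classes, has expected value
$$Dn\sum_{i<j} w_{ij}m_im_j\le Dn\,\mathrm{ip}(w).$$
Copying optimal vectors for $w$ to the classes gives expected value $Dn\,\mathrm{sdp}(w)$.

Each of these $2^{kn}+1$ values is a sum of independent variables in $[-1,1]$ with total second moment at most $Dn$. Apply the exponential Markov inequality with parameter $\varepsilon/2$, using $e^y\le1+y+y^2$ for $|y|\le1$. A deviation of $\varepsilon Dn$ in a specified direction has probability at most
$$e^{-\varepsilon^2Dn/4}=e^{-4kn}.$$
So with probability greater than $1/2$, every sign value is at most its mean plus $\varepsilon Dn$, and the vector value is at least its mean minus $\varepsilon Dn$.

The expected number of cycles of length less than $g$ is at most $\sum_{j<g}(kD)^j\le n/2$. Hence some outcome satisfies the bounds above and has at most $n$ such cycles. Delete an edge from each. This changes every value by at most $n\le\varepsilon Dn$. The remaining weights $w'$ satisfy
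$$\mathrm{ip}(w')\le Dn(\mathrm{ip}(w)+2\varepsilon)\le\tfrac32Dn\,\mathrm{ip}(w),$$
$$\mathrm{sdp}(w')\ge Dn(\mathrm{sdp}(w)-2\varepsilon)\ge\tfrac12Dn\,\mathrm{sdp}(w).\qquad∎$$

We now prove the lower bound for $h\ge 6$ in three steps.

*Step 1: small girth.* Suppose $\ln h/g\ge A$, where $A$ is a large absolute constant. Apply Lemma 8 with $k=\lfloor h^{1/(15g)}\rfloor$. The graph has fewer than $h$ vertices, so (R4) gives $K(h,g)\ge1+c\ln h/g$.

*Step 2: large girth.* Suppose $\ln h/g<A$ and $h\ge16$. Put
$$g_0=\lfloor\log_2h\rfloor-1,\qquad \ell=\max(85,\lceil g/g_0\rceil).$$
By (R5) there is a cubic graph of girth at least $g_0$ with fewer than $h$ vertices. Replace each of its $m$ edges by a path of length $\ell$. The result has girth at least $g$ and no $K_h$ minor.

For the weights of Lemma 6, $\mathrm{ip}\le m\ell-2m/17$. By Lemma 5, $\mathrm{sdp}\ge m\ell\cos(\pi/\ell)$. Since $\cos(\pi/\ell)\ge1-5/\ell^2\ge1-1/(17\ell)$,
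$$K(h,g)\ge\frac{1-1/(17\ell)}{1-2/(17\ell)}\ge1+\frac1{17\ell}\ge1+c\,\frac{\ln h}g .$$

By (1), Steps 1 and 2 prove the required bound for all $g$ once $h$ exceeds an absolute constant $h_0$.

*Step 3: $6\le h\le h_0$.* It suffices to show that $K(6,g)\ge F(g)+c/g$. Replace each edge of $K_5$ by a path of sign $-1$ and length $\ell=\lceil g/3\rceil$ (compare [WY1]). A cut of $K_5$ has at most $6$ edges, so $\tau\ge4$. By Lemma 5,
$$K(6,g)\ge\frac{10\ell\cos(\pi/\ell)}{10\ell-8}\ge1+\frac{12}{5g}-O(g^{-2}).$$
Since $12/5>2$, comparison with (1) settles all large $g$. For each of the finitely many remaining $g$, Theorem 2(b) gives $K(6,g)>F(g)$. ∎

## 6. The lower bound in Theorem 1(b)

We penalise the distance from a linear function, as in the gap instances of [KO] and [WY1]. To keep the treewidth small, we store the coefficients of the linear function on a small separator.

Let $h$ be large and put
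$$L=\ln h,\quad d=\lceil L^2\rceil,\quad n=\Big\lfloor\frac{h-1}{d+1}\Big\rfloor\ge\frac h{2L^2},$$
$$M^2=2L-16\ln L,\qquad\Lambda=\frac h{L^4}=L^4e^{M^2/2}.$$

**Claim.** There is a finitely supported probability measure $\mu$ on $S^{d-1}$ such that
$$\Lambda\,\mathbb E_{s\sim\mu}\big(|\langle s,a\rangle|-1\big)_+^2\ge1\quad\text{whenever }a\in[-1,1]^d\text{ and }\|a\|^2\ge d/M^2.\tag{2}$$

*Proof.* First let $s$ be uniform on the sphere. Then $\langle s,a\rangle$ has the law of $\|a\|s_1$. The density of $s_1$ is proportional to $(1-t^2)^{(d-3)/2}$ on $[-1,1]$, and hence is at least $\frac12(1-t^2)^{d/2}$.

Consider the interval
$$(1+1/L)M/\sqrt d\le t\le(1+2/L)M/\sqrt d .$$
Its length is at least $M/(2L^2)$. On it, $dt^2=M^2+O(1)$ and $dt^4=O(1)$, so the density is at least $ce^{-M^2/2}$. Also $\|a\|t-1\ge1/L$ there.

So for the uniform measure, the left side of (2) is at least $cM\ge2$. The integrand is uniformly continuous in $(s,a)$. Rounding $s$ to a sufficiently fine finite net therefore gives $\mu$. ∎

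Take disjoint sets of $n$ vertices each: $A_1,\dots,A_d$, and $B_s$ for every $s\in\operatorname{supp}\mu$. Make each set $A_1\cup\dots\cup A_d\cup B_s$ a clique, and add no other edges. These cliques are the bags of a tree decomposition and have size $(d+1)n\le h-1$. So the graph has treewidth at most $h-2$ and no $K_h$ minor.

Given unit vectors or signs on the vertices, let $a_i$ and $b_s$ be their averages over $A_i$ and $B_s$. Define
$$Q=\frac1d\sum_i\|a_i\|^2-\Lambda\,\mathbb E_{s\sim\mu}\Big\|b_s-\sum_is_ia_i\Big\|^2 .$$
When $Q$ is expanded, the off-diagonal terms define weights $w$ on the edges. The diagonal terms sum to $1/n-2\Lambda/n$. Thus the objective for $w$ equals $Q+(2\Lambda-1)/n$, where
$$0\le(2\Lambda-1)/n\le4/L^2 .$$

Assigning the basis vector $e_i$ to all of $A_i$, and the vector $s$ to all of $B_s$, gives $Q=1$. Hence $\mathrm{sdp}(w)\ge1$.

Now consider signs, and write $a=(a_1,\dots,a_d)$. If $\|a\|^2<d/M^2$, then $Q\le M^{-2}$. Otherwise, $|b_s|\le1$ and (2) give $Q\le0$. Hence $\mathrm{ip}(w)\le M^{-2}+4L^{-2}$, and
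$$\kappa\ge\frac{M^2}{1+4M^2/L^2}\ge M^2-\frac{4M^4}{L^2}\ge M^2-16.\qquad∎$$

## 7. Frustration girth

**Proof of Theorem 3(a).** Let $\beta=\pi/\gamma\le\pi/4$. We first show that
$$\cos\theta\le\cos\beta+(\beta-\theta)\sin\beta\qquad(0\le\theta\le\pi).\tag{3}$$
On $[0,\pi/2]$ this is concavity. On $[\pi/2,\pi]$ the cosine is convex, so it remains to check $\theta=\pi$. There (3) says $\cot(\beta/2)+\beta\ge\pi$. The left side decreases on $(0,\pi/4]$, and at $\pi/4$ it equals $1+\sqrt2+\pi/4>\pi$.

Let $\|w\|_1=1$ and $\tau=\tau(w)$, so that $\beta-\pi\tau\ge0$. Let $\theta_e$ be the deviations of an optimal vector solution, with respect to the signs of $w$. Random hyperplane rounding [GW] violates an edge $e$ of nonzero weight with probability $\theta_e/\pi$. Hence $\sum|w_e|\theta_e\ge\pi\tau$. By (3),
$$\mathrm{sdp}(w)=\sum|w_e|\cos\theta_e\le\cos\beta+(\beta-\pi\tau)\sin\beta .$$
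On the other hand,
$$F(\gamma)\,\mathrm{ip}(w)=F(\gamma)(1-2\tau)=\cos\beta+(\beta-\pi\tau)\frac{\cos\beta}{\pi/2-\beta}.$$
Finally, $\sin\beta\le\cos\beta/(\pi/2-\beta)$, because $\tan x\ge x$ at $x=\pi/2-\beta$. ∎

**Proof of Theorem 3(b).** We remove long paths one at a time, as in [GGH]. A *thread* is a path, with possibly equal ends, whose inner vertices have degree $2$.

Every connected subgraph $H$ of minimum degree at least $2$ has a thread of length at least $\gamma/17$. If $H$ is a cycle, this holds because $\gamma$ is at most the girth. Otherwise $H$ is a subdivision of a multigraph with $m$ edges and minimum degree at least $3$. Lemma 6 and the definition of $\gamma$ give $|E(H)|\ge\gamma m/17$, so one of the $m$ threads is long enough.

It follows by induction that every signed subgraph of $G$ has unit vectors in $\mathbb R^2$ with all deviations at most $17\pi/\gamma$. If there is a vertex of degree at most $1$, delete it and extend with deviation $0$. Otherwise delete the edges and inner vertices of a long thread, and extend by Lemma 5.

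By compactness there is $w$ with $\|w\|_1=1$ and $\tau(w)=1/\gamma$. For this $w$ we have $\mathrm{ip}(w)=1-2/\gamma$ and $\mathrm{sdp}(w)\ge\cos(17\pi/\gamma)$. ∎

**Proof of Corollary 4.** A shortest cycle gives $\kappa(G)\ge F(g)$. For the reverse inequality, write $w=w_0+w_1$, with $w_0$ supported on $G_0$ and $w_1$ on the other edges.

Add the other edges to $G_0$ in order of decreasing $|w_e|$, and call an edge *bad* if it closes a cycle. For every $k$, at most $k/g$ of the first $k$ edges are bad. By summation by parts, the bad edges have total absolute weight at most $\|w_1\|_1/g$.

Take an optimal assignment for $w_0$. By (R1), it violates weight at most $\|w_0\|_1/g$ in $G_0$. The added edges that are not bad form a forest on the components of $G_0$, so we can satisfy all of them by flipping whole components. Thus $\tau(w)\le\|w\|_1/g$, so $\gamma(G)=g$. For $g\ge4$, Theorem 3(a) applies.

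For $g=3$ with the bound $k/6$, the same assignment and [LV] give
$$\mathrm{ip}(w)\ge\mathrm{ip}(w_0)+\tfrac23\|w_1\|_1\ge\tfrac23\,\mathrm{sdp}(w).\qquad∎$$

## 8. Clique-web inequalities

Let $q\ge2$ and $p=q+2r+1$ with $r\ge0$. The *web* has vertex set $\mathbb Z_p$ and joins vertices at circular distance greater than $r$. It is $q$-regular. Join it completely to a clique $K_q$, and give every edge weight $-1$.

The pure clique-web inequality is tight and says that $\mathrm{ip}=q(r+1)$ [DL]. It was shown in [LV] that $\mathrm{sdp}/\mathrm{ip}\le3$. The optimal vectors below are of the type used by Pitowsky [P] for lower bounds.

**Theorem 9.** Let $\lambda=\sin(\pi q/p)/\sin(\pi/p)$. Then
$$\frac{\mathrm{sdp}}{\mathrm{ip}}=1+\frac{p\lambda^2}{q(q+\lambda)(p-q+1)}.$$
The supremum over $p,q$ equals $\sup_{0<t<1}f(t)\approx1.569$, where
$$f(t)=1+\frac{S(t)^2}{(1+S(t))(1-t)},\qquad S(t)=\frac{\sin\pi t}{\pi t}.$$

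*Proof.* The adjacency matrix $W$ of the web has eigenvalue $q$ on the constants. Its other eigenvalues are
$$\sum_{j=r+1}^{r+q}\omega^j=-\sum_{|j|\le r}\omega^j\qquad(\omega^p=1,\ \omega\ne1).$$
After cancelling full periods, each is, up to sign, a sum of $m\le\min(q,p-q)$ distinct $p$-th roots of unity. Projecting onto a direction shows that such a sum has largest modulus for consecutive roots. So its modulus is at most $\sin(\pi m/p)/\sin(\pi/p)\le\lambda$. For $\omega=e^{2\pi i/p}$ the eigenvalue is $-\lambda$. Hence $\lambda\le p-q$, and $W\succeq\frac{q+\lambda}pJ-\lambda I$, where $J$ is the all-ones matrix.

Let $A$ and $U$ be the sums of the vectors on the clique and on the web. Twice the objective is at most
$$q-\|A\|^2-2\langle A,U\rangle-\frac{q+\lambda}p\|U\|^2+\lambda p\ \le\ q+\lambda p+\Big(\frac p{q+\lambda}-1\Big)\|A\|^2 .$$
Since $\|A\|\le q$ and $p\ge q+\lambda$, this is at most
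$$q(p-q+1)+\frac{p\lambda^2}{q+\lambda}.$$
Equality holds in $\mathbb C\times\mathbb R$ when every clique vertex gets $(0,1)$ and web vertex $j$ gets $(\sqrt{1-b^2}\,e^{2\pi ij/p},-b)$, with $b=q/(q+\lambda)$. As $2\,\mathrm{ip}=q(p-q+1)$, the formula follows.

Put $t=q/p$ and $\rho=(\pi/p)/\sin(\pi/p)\ge1$. Then $\lambda/q=\rho S(t)$, and the ratio equals
$$1+\frac{\rho^2S(t)^2}{(1+\rho S(t))(1-t+1/p)}.$$
For $p\ge4$ we have $\rho^2\le1+1/p$. This is $\pi^2/8\le 5/4$ when $p=4$, and follows from $\sin^2x\ge x^2-x^4/3$ when $p\ge5$. Also $1-t+1/p\ge(1-t)(1+1/p)$. So the ratio is at most $f(t)$. For $p=3$ the ratio is $5/4$, while $f(0^+)=3/2$. Finally, the ratio tends to $f(t_0)$ as $p\to\infty$ with $q/p\to t_0\in(0,1)$. ∎
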